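\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\p}{\partial}

\title{On the normalization of the D1-instanton\\ in Calabi-Yau orientifolds in large volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the one-loop prefactor of a D1-instanton in an O9 orientifold of a Calabi-Yau threefold, up to corrections that vanish at large volume. The wrapped curve may have any genus and any extrinsic curvature, and the D9-branes may carry a non-trivial bundle. We find the first-order annulus and M\"obius amplitudes in closed form and integrate them exactly. Light open strings and long-range closed string exchange enter at the same order, and including them fixes the absolute normalization of the superpotential. In the standard embedding, each rigid rational curve then corrects the Yukawa coupling with a coefficient of modulus exactly one, as heterotic duality requires. The result extends a recent first-order computation of Kim, and differs from it by a sign and a total derivative.
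\end{abstract}

\tableofcontents

\section{Introduction}

Moduli stabilization in string theory relies on superpotentials generated by Euclidean D-branes \cite{KKLT,LVS}. The exponent of such a term is classical. Its prefactor is a string one-loop amplitude, which has been hard to evaluate on a smooth Calabi-Yau manifold because the worldsheet theory is interacting.

Much is known about the form of the prefactor. Witten wrote it for the type I D1-instanton as a ratio of worldvolume determinants, leaving the overall constant open \cite{Witten}. Alexandrov, F{\i}rat, Kim, Sen and Stefa\'nski used string field theory to express it, constant included, as an integral $K_0$ of annulus and M\"obius amplitudes \cite{AFKSS}. Kim related the integrand to the index of \cite{CFIV}, and noted that the normalization of \cite{AFKSS} still lacked an independent test \cite{Kim23}. Comparisons with the heterotic string have been made in toroidal models \cite{BFKOV,BSS}.

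The closest work to ours is \cite{Kim26}. There the integrand for a D1-instanton on a curve $\Sigma$ is computed to first order in the curvature, in the patch-by-patch form of string field theory, and a numerical integration gives $0.48364\,\chi(\Sigma)$. That number is one ingredient of $K_0$. It omits the light open strings, the extrinsic curvature of $\Sigma$, and the D5-branes. The normalization of the superpotential is left there for future work.

Here we compute all of $K_0$. Let $L$ be the size of the compactification and $t$ the open string modulus. Three ranges of $t$ contribute at order $(\alpha'/L^2)^0$:
\begin{enumerate}
\item $t\sim L^2/\alpha'$, where the Kaluza-Klein modes of the massless open strings propagate;
\item $t\sim1$, where the whole string tower propagates;
\item $t\sim\alpha'/L^2$, where massless closed strings cross the Calabi-Yau.
\end{enumerate}
The first range gives analytic torsions, as expected from \cite{BCOV,Witten}. The third describes backreaction, as in \cite{Baumann}. The main work is in the second. We treat it by integrating out the interior of the worldsheet, an old idea \cite{FT,CLNY}. Since we compute an index of the internal theory, no picture changing operators appear.

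In \S\ref{sec:review} we collect the results that we take from the literature. In \S\ref{sec:structure} we separate the three ranges. The boundary path integral is set up in \S\ref{sec:zeroth} and expanded to first order in \S\ref{sec:first}. In \S\ref{sec:complete} we assemble $K_0$ and compare with \cite{Kim26}. In \S\ref{sec:rational} we evaluate the superpotential of a rational curve and test it. We conclude in \S\ref{sec:conclusions}. Two appendices contain normalization conventions and determinants on the sphere.

\subsection{Summary of the results}

For a smooth holomorphic curve of Euler characteristic $\chi$ that does not meet the D5-branes, we find
\begin{equation}\label{eq:main}
\boxed{\;\log K_0=\frac12\zeta_{\rm light}'(0)+\chi\Big(12\zeta'(-1)-\frac12+\log\frac2\pi\Big)+\frac1{4\pi}\int_\Sigma|k|^2\,dA+\pi\int_\Sigma\Lambda G\,\Xi\;}
\end{equation}
up to terms that vanish as $\alpha'/L^2\to0$. Here $\zeta_{\rm light}$ is the zeta function of the worldvolume fields, $\zeta$ is Riemann's, and $k$ is the second fundamental form. The four-form $\Xi$ is the source in the Bianchi identity, $G$ is the Green operator of the Hodge Laplacian, and $\Lambda$ is contraction with the K\"ahler form.

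\paragraph{Consequences} For a rigid rational curve we eliminate the determinants, and $\zeta'(-1)$ cancels. This gives the normalized superpotential \eqref{eq:W}. Its dependence on the K\"ahler moduli is the one required by supergravity, after a one-loop shift of these moduli that we determine up to a constant. In the standard embedding it reproduces the heterotic worldsheet instanton, including the numerical coefficient. To our knowledge this is the first test of the normalization of \cite{AFKSS} on a smooth Calabi-Yau manifold.

\paragraph{Scope} The derivation is in worldsheet perturbation theory and takes the results of \S\ref{sec:review} as input. We compute the modulus of the prefactor and not its phase.

\section{D-instantons and the non-linear sigma model}\label{sec:review}

\subsection{Review of the one-loop prefactor}

Let $X$ be the Calabi-Yau threefold, with K\"ahler form $J$ and volume $\mathcal V$. The D9-branes carry a supersymmetric $SO(32)$ bundle, whose complexification we call $V$. Any D5-branes wrap a holomorphic curve $C$. The instanton has gauge group $O(1)$ and wraps $\Sigma$, which has area $A$, canonical bundle $K$ and normal bundle $N$. Its action is $\cT=T_{D1}A$.

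If the instanton has only the universal zero modes, its superpotential is \cite{AFKSS}
\begin{equation}\label{eq:AFKSS}
w:=\kappa_4^{-3}e^{\mathcal K/2}|W|=\frac{\cT}{16\pi^2\alpha'^{3/2}}\,K_0\,e^{-\cT},
\end{equation}
\begin{equation}\label{eq:K0}
\log K_0=\lim_{\epsilon,\epsilon'\to0}\Big[\int_{\epsilon'}^{1/\epsilon}\frac{dt}{2t}Z_A+\int_{\epsilon'/4}^{1/\epsilon}\frac{dt}{2t}Z_M-n_0\int_0^{1/\epsilon}\frac{dt}{2t}\big(1-e^{-2\pi t}\big)\Big],
\end{equation}
with $n_0=3$. The annulus with both ends on the instanton vanishes, so $Z_A$ consists of the D1-D9 and D1-D5 annuli. For other curves we define $K_0$ by \eqref{eq:K0} with $n_0=\lim_{t\to\infty}(Z_A+Z_M)$. Each real bosonic mode then contributes $L_0^{-1/2}$ to $K_0$, each real fermionic mode contributes $L_0^{1/4}$, and zero modes contribute $1$.

The sum over spin structures reduces to a Ramond trace in the internal theory \cite{Kim23}:
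\begin{equation}\label{eq:CFIV}
Z_A=\tfrac12\Tr_R\big[(-1)^{F-\frac32}F\,q^{L_0-\frac38}\big],\qquad Z_M=\Tr_R\big[(-1)^{F-\frac32}F\,\Omega\,q^{L_0-\frac38}\big].
\end{equation}
Here $q=e^{-2\pi t}$ and $F$ is the $U(1)_R$ charge.\footnote{Massless D1-D9 multiplets are excluded in \cite{Kim23}, but they do not affect \eqref{eq:CFIV}. Their net index vanishes because $V$ is real. By eq.~(B.28) of that paper, a conjugate pair has the character of a massive multiplet at threshold.} We need these formulas only up to a constant, which is fixed by the flat space amplitudes \cite{Kim26}
\begin{equation}\label{eq:flat}
Z_A^{(0)}=-\frac{16A}{8\pi^2\alpha't},\qquad Z_M^{(0)}=\frac{4A}{8\pi^2\alpha't}.
\end{equation}

\subsection{The worldsheet action}

We use a cylinder with $\tau\sim\tau+2\pi$ and $0\le\sigma\le s$. The instanton lies at $\sigma=0$. The other end is a D9 boundary or a crosscap, and
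\begin{equation}
s=\frac\pi t\quad\text{(annulus)},\qquad s=\frac\pi{4t}\quad\text{(M\"obius)}.
\end{equation}
The two lower cutoffs in \eqref{eq:K0} are thus one cutoff on $s$. At equal $s$ the terms \eqref{eq:flat} cancel, since $Z_M^{(0)}=-Z_A^{(0)}=2sA/\pi^3\alpha'$.

Let $\psi$ and $\gamma$ be the sum and the difference of the left- and right-moving fermions. For one complex direction with $ds^2=2g\,d\phi\,d\bar\phi$, the action is $S=\frac1{2\pi\alpha'}\int d\tau d\sigma\,\mathcal L$, with
\begin{equation}\label{eq:L}
\begin{split}
\mathcal L=g\Big[&|\p_\tau\phi|^2+|\p_\sigma\phi|^2-i\bar\psi\nabla_\tau\psi+i\bar\gamma\nabla_\tau\gamma\\
&+\bar\gamma\nabla_\sigma\psi+(\nabla_\sigma\bar\psi)\gamma-(\p\bar\p\log g)\,\bar\psi\psi\,\bar\gamma\gamma\Big].
\end{split}
\end{equation}
This is the $(2,2)$ sigma model in B-type variables. It is invariant, without boundary terms, under
\begin{equation}\label{eq:Q}
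Q\bar\phi=-\bar\psi,\qquad Q\psi=i\p_\tau\phi,\qquad Q\gamma=-\p_\sigma\phi,\qquad Q\phi=Q\bar\psi=Q(g\bar\gamma)=0 .
\end{equation}

At a point of $\Sigma$ we choose K\"ahler normal coordinates $(z,y^1,y^2)$ on $X$, with $z$ tangent to $\Sigma$. Then
\begin{equation}\label{eq:geom}
g_{z\bar z}\big|_{y=0}=1-R_X|z|^2+\dots,\qquad \Sigma:\ \ y^i=\tfrac12k^iz^2+\dots,
\end{equation}
where $R_X$ is the sectional curvature of $X$ along $T\Sigma$. The Gaussian curvature of $\Sigma$ is $R_\Sigma=R_X-|k|^2$, and $\int R_\Sigma\,dA=2\pi\chi$.

\section{Structure of the one-loop partition function}\label{sec:structure}

For $t\gg1$ only the massless open string level contributes. Its fields are the eight transverse scalars, their fermionic partners, and a chiral fermion in $V\otimes K^{1/2}$ \cite{Witten}. The scalars are four functions and a section of $N$. Their partners are two copies of $\cO\oplus K\oplus N$.

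A mode in a holomorphic bundle $E$ has $L_0=\alpha'\Box_E$. Here $\Box_E=2\bar\p^\dagger\bar\p$, which is $-\nabla^2$ on functions. With $\Theta_E=\Tr e^{-2\pi t\alpha'\Box_E}$ we have
\begin{equation}\label{eq:light}
Z_A^{\rm light}=-\tfrac12\Theta_{V\otimes K^{1/2}},\qquad Z_M^{\rm light}=3\Theta_{\cO}-\Theta_K+\Theta_N .
\end{equation}
The standard heat kernel expansion is
\begin{equation}
\Theta_E=\operatorname{rk}E\Big(\frac A{8\pi^2\alpha't}+\frac\chi6\Big)+\frac12\deg E+O(t\alpha'/L^2).
\end{equation}
Since $\deg N=\deg K=-\chi$, it gives
\begin{equation}\label{eq:heat}
Z_A^{\rm light}\simeq Z_A^{(0)}+\tfrac43\chi,\qquad Z_M^{\rm light}\simeq Z_M^{(0)}+\tfrac23\chi .
\end{equation}
The total $2\chi$ is the known logarithmic divergence of a Green-Schwarz string \cite{GT}. In the present problem the massive strings cut it off.

Let $Z^{(1)}$ be the first-order term in the $\alpha'$ expansion of $Z_A+Z_M$ at fixed $t$. Let $Z^{\rm cl}$ be the net massless closed string exchange, with the two diagrams added at equal $s$. We shall find that $Z^{(1)}=2\chi+O(1/t)$ at large $t$, that $Z^{(1)}$ is exponentially small at small $t$, and that $Z^{\rm cl}=O(s\alpha'/L^2)$ for $s\ll L^2/\alpha'$. Therefore
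\begin{equation}
Z^{\rm light}+\big(Z^{(1)}-2\chi\big)+Z^{\rm cl}
\end{equation}
reduces to the correct integrand in each of the three ranges and in their overlaps.

Insert this into \eqref{eq:K0}. The power divergence of $Z^{\rm light}$ cancels between the two diagrams. We obtain $\log K_0=\cI_{\rm light}+\cI_{\rm str}+\cI_{\rm cl}$, with
\begin{align}
\cI_{\rm light}&=\int_0^\infty\frac{dt}{2t}\big[Z^{\rm light}-Z^{(0)}-n_0-(2\chi-n_0)e^{-2\pi t}\big]_{\rm reg}=\tfrac12\zeta'_{\rm light}(0),\label{eq:Ilight}\\
\cI_{\rm str}&=\int_0^\infty\frac{dt}{2t}\big[Z^{(1)}-2\chi(1-e^{-2\pi t})\big],\qquad \cI_{\rm cl}=\int_0^\infty\frac{ds}{2s}Z^{\rm cl}.\label{eq:Istr}
\end{align}
In \eqref{eq:Ilight}, $Z^{(0)}=Z_A^{(0)}+Z_M^{(0)}$, and the integral converges as written, so the label ``reg'' only records that this power term has been removed. The zeta function is
\begin{equation}\label{eq:zeta}
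\zeta_{\rm light}=2\zeta_{\cO}+\zeta_N-\tfrac12\zeta_{V\otimes K^{1/2}},\qquad \zeta_E(p)={\Tr}'(\alpha'\Box_E)^{-p},
\end{equation}
where we used that $\cO$ and $K$ have the same non-zero spectrum. Indeed $\zeta_{\rm light}(0)=2\chi-n_0$, and the Mellin transform of the bracket in \eqref{eq:Ilight} is $\Gamma(p)(2\pi)^{-p}[\zeta_{\rm light}(p)-\zeta_{\rm light}(0)]$.

\section{One-loop amplitudes at zeroth order}\label{sec:zeroth}

\subsection{The boundary path integral}

Twist the fermions by $e^{2\pi i\beta F}$ around the $\tau$ circle, so that their momenta are $\nu=n+\beta$ with $n\in\mathbb Z$. By \eqref{eq:CFIV}, each of $Z_A$ and $Z_M$ is a constant times the $O(\beta)$ term of the twisted path integral.

We first hold $\phi,\psi,\bar\psi$ fixed at $\sigma=0$ and integrate over the interior. We then integrate over the boundary values, with $\phi\in\Sigma$ and $\psi\in T\Sigma$. In flat space the classical solution with boundary modes $\phi_n,\psi_\nu$ is
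\begin{equation}\label{eq:modes}
\phi_n(\sigma)=u_n\phi_n,\qquad\psi_\nu(\sigma)=u_\nu\psi_\nu,\qquad\gamma_\nu(\sigma)=v_\nu\psi_\nu,
\end{equation}
and likewise for the conjugates. The profiles obey $\p_\sigma u_\nu=\nu v_\nu$, $\p_\sigma v_\nu=\nu u_\nu$ and $u_\nu(0)=1$.

A D9 boundary imposes $v_\nu(s)=0$. The crosscap identifies $\tau$ with $\tau+\pi$, so it imposes $v_\nu(s)=0$ for even $n$ and $u_\nu(s)=0$ for odd $n$. Hence
\begin{equation}
\omega_\nu:=-v_\nu(0)=\begin{cases}\coth\nu s&\text{for the M\"obius strip with $n$ odd},\\ \tanh\nu s&\text{otherwise}.\end{cases}
\end{equation}
The on-shell action and the boundary propagators are
\begin{equation}\label{eq:S0}
S_0=\frac1{\alpha'}\sum_n\big(n\omega_n|\phi_n|^2+\omega_\nu\bar\psi_\nu\psi_\nu\big),\qquad
\langle\phi_n\bar\phi_n\rangle=\frac{\alpha'}{n\omega_n},\qquad\langle\bar\psi_\nu\psi_\nu\rangle=-\frac{\alpha'}{\omega_\nu}.
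\end{equation}
The bosonic zero mode gives a factor $A$, and the fermionic mode $\nu=\beta$ gives $\omega_\beta\simeq\beta s$. This is the structure of \eqref{eq:flat}. A perturbation $\delta S$ therefore multiplies the flat integrand by $1-\lim_{\beta\to0}\langle\delta S\rangle$.

The answer will be expressed through $f_\nu=\p_\nu\log\omega_\nu=\pm2s/\sinh2\nu s$ and $H=\sum_{n\ge1}f_n/n$. For the two diagrams,
\begin{equation}\label{eq:H}
H_A(s)=\sum_{n\ge1}\frac{2s}{n\sinh2ns},\qquad H_M(s)=\sum_{n\ge1}\frac{(-1)^n\,2s}{n\sinh2ns}.
\end{equation}

\subsection{The zero mode}

The first-order term is locally a total derivative on $\Sigma$, so the bosonic zero mode has to be separated covariantly. Let $z_x$ be the K\"ahler normal coordinate of $\Sigma$ centered at $x$. We define the center $x$ of a boundary loop by $\oint z_x(\phi)\,d\tau=0$, and insert this condition with its Jacobian.

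If $\mathsf k(z,\bar x)$ is the K\"ahler potential of $\Sigma$, then
\begin{equation}
z_x(z)\propto\p_{\bar x}\big[\mathsf k(z,\bar x)-\mathsf k(x,\bar x)\big].
\end{equation}
With $\mathsf k=z\bar x-\frac14R_\Sigma z^2\bar x^2+\dots$, we find $\p_xz_x=-1$ and $\p_{\bar x}z_x=-\frac12R_\Sigma z^2$ at $x=0$. The Jacobian is thus $1+O(R_\Sigma^2)$. Under a holomorphic change of coordinates, the Jacobians of $\phi$ and $\psi$ cancel pointwise.

To first order we may therefore work in the coordinates \eqref{eq:geom} at each $x$, set $\phi_0=0$, and integrate $x$ over $\Sigma$. No boundary terms in the target space arise.

We cut off bosons and fermions at the same value of $|n|$, which preserves \eqref{eq:Q} at $\beta=0$. No counterterm is available at this order. Redefinitions of the metric and of the embedding would involve the Ricci tensor and the mean curvature, and both vanish. A boundary Wilson line built from the spin connection is odd under $\Omega$.

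\section{First order: annulus and M\"obius strip}\label{sec:first}

There are two vertices at first order, proportional to $|k|^2$ and to $R_X$. A single insertion of the D9 field strength vanishes because the generators of $SO(32)$ are traceless. We treat both diagrams together. A primed sum omits $n=0$.

\subsection{Extrinsic curvature}

On the boundary, the normal fields are $y=\frac12k\phi^2$ and $\psi^y=k\phi\psi$. Their action has the form \eqref{eq:S0}, with the same $\omega_\nu$. Wick contraction gives
\begin{equation}\label{eq:Sk}
\frac{\langle S_k\rangle}{\alpha'|k|^2}=\frac12\sum_{m,n\ne0}\frac{(m+n)\,\omega_{m+n}}{mn\,\omega_m\omega_n}-\sum_{m\ne0}\sum_n\frac{\omega_{m+n+\beta}}{m\,\omega_m\,\omega_{n+\beta}} .
\end{equation}
By the symmetry $m\leftrightarrow n$, the first sum equals $\sum_{m,n\ne0}\omega_{m+n}/(m\omega_m\omega_n)$. As $\beta\to0$ it cancels the terms with $n\neq0$ in the second sum.

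In the remaining term we use $\omega_{m+\beta}/\omega_m=1+\beta f_m+\dots$ and $\omega_\beta=\beta s+O(\beta^3)$. The pole in $\beta$ multiplies $\sum'1/m=0$. Hence
\begin{equation}\label{eq:Skfinal}
\langle S_k\rangle=-\frac{\alpha'|k|^2}{s}\,{\sum_m}'\frac{f_m}m=-\frac{2\alpha'|k|^2}s\,H .
\end{equation}

\subsection{Ambient curvature}

Split each field into the classical part \eqref{eq:modes} and an interior fluctuation. The fluctuations obey the same boundary conditions in all three directions, so their propagators are proportional to $\delta^{i\bar\jmath}$. Contracting a pair of them in the quartic vertex produces the Ricci tensor, which vanishes.

Only the classical parts remain, and to this order they point along $z$. We may thus use \eqref{eq:L} with $g=1-R_X|\phi|^2$. Denoting the free Lagrangian by $\mathcal L_0$, the vertex is $-R_X\mathcal U$, where
\begin{equation}\label{eq:U}
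\mathcal U=|\phi|^2\mathcal L_0-i\bar\phi\,\p_\tau\phi\,(\bar\psi\psi-\bar\gamma\gamma)+\big(\bar\phi\,\p_\sigma\phi\,\bar\gamma\psi+\phi\,\p_\sigma\bar\phi\,\bar\psi\gamma\big)-\bar\psi\psi\,\bar\gamma\gamma .
\end{equation}
Define
\begin{equation}
P_0={\sum_n}'\frac{u_n^2}{n\omega_n},\quad P_1={\sum_n}'\frac{u_nv_n}{\omega_n},\quad P_2={\sum_n}'\p_\nu\frac{v_\nu^2}{\omega_\nu}\Big|_{\nu=n},\quad\ell=1-\frac\sigma s .
\end{equation}
The mode $\nu=\beta$ has $u_\beta\simeq1$ and $v_\beta\simeq-\beta s\ell$. In units of $\alpha'$, and to leading order in $\beta$, the coincident contractions are
\begin{align}
&\langle\phi\bar\phi\rangle=P_0,&&\langle\bar\phi\,\p_\sigma\phi\rangle=\langle\phi\,\p_\sigma\bar\phi\rangle=P_1,&&\langle\bar\phi\,\p_\tau\phi\rangle=0,\nonumber\\
&\langle\bar\psi\psi\rangle=-\frac1{\beta s},&&\langle\bar\gamma\psi\rangle=\langle\bar\psi\gamma\rangle=\ell-P_1,&&\langle\bar\gamma\gamma\rangle=-\beta(s\ell^2+P_2).
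\end{align}
The contraction $\langle\bar\phi\,\p_\tau\phi\rangle$ vanishes identically, because its summand is odd in $n$. In $\langle\mathcal L_0\rangle$ the non-zero modes cancel between bosons and fermions, which leaves $\langle\mathcal L_0\rangle=-1/s$. The four terms of \eqref{eq:U} now give, in order,
\begin{equation}
\langle\mathcal U\rangle=\Big(P_1^2-\frac{P_0}s\Big)+0+2P_1(\ell-P_1)+\Big((\ell-P_1)^2-\ell^2-\frac{P_2}s\Big)=-\frac{P_0+P_2}s .
\end{equation}

To integrate over $\sigma$, note that $\p_\sigma(uv)=\nu(u^2+v^2)$. Also $u^2-v^2=1-\omega_\nu^2=\p_\nu\omega_\nu/s$ is independent of $\sigma$. It follows that
\begin{equation}
\int_0^s\frac{u_\nu^2}{\omega_\nu}\,d\sigma=\frac12\Big(\frac1\nu+f_\nu\Big),\qquad\int_0^s\frac{v_\nu^2}{\omega_\nu}\,d\sigma=\frac12\Big(\frac1\nu-f_\nu\Big).
\end{equation}
Since $\nu f_\nu$ depends only on $\nu s$, we have $s\p_sf_\nu=f_\nu+\nu\p_\nu f_\nu$. Hence
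\begin{equation}\label{eq:SR}
\langle S_R\rangle=\frac{\alpha'R_X}{2s}\,{\sum_n}'\Big(\frac{f_n}n-\p_\nu f_\nu\big|_{\nu=n}\Big)=\frac{\alpha'R_X}s\big(2H-s\p_sH\big).
\end{equation}
The sums in \eqref{eq:Skfinal} and \eqref{eq:SR} converge exponentially, so the cutoff can be removed. Combining them with \eqref{eq:flat}, we obtain
\begin{equation}\label{eq:Z1}
\begin{split}
Z_A^{(1)}&=+\frac2{\pi^3}\Big[4\pi\chi\,H_A-s\p_sH_A\int_\Sigma R_X\,dA\Big]_{s=\pi/t},\\
Z_M^{(1)}&=-\frac2{\pi^3}\Big[4\pi\chi\,H_M-s\p_sH_M\int_\Sigma R_X\,dA\Big]_{s=\pi/4t}.
\end{split}
\end{equation}

As $s\to0$, we have $H_A=\pi^2/6+O(s)$ and $H_M=-\pi^2/12+O(s)$. So $Z_A^{(1)}\to\frac43\chi$ and $Z_M^{(1)}\to\frac23\chi$, in agreement with \eqref{eq:heat}. This checks the sign and the size of each vertex in each diagram. As $s\to\infty$ both amplitudes decay exponentially.

\subsection{Moduli integral: the string scale}

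The terms in \eqref{eq:Z1} that contain $R_X$ are total derivatives in $\log s$. They contribute to $\cI_{\rm str}$ the amount
\begin{equation}\label{eq:td}
\frac{H_A(0)-H_M(0)}{\pi^3}\int_\Sigma R_X\,dA=\frac\chi2+\frac1{4\pi}\int_\Sigma|k|^2dA .
\end{equation}

For the other terms we insert $t^{-p}$ with $0<p<1$. We use
\begin{equation}\label{eq:mellin}
\int_0^\infty\frac{2x^p\,dx}{\sinh2x}=2^{-p}(2-2^{-p})\,\Gamma(1+p)\,\zeta(1+p)=\frac1p+O(p).
\end{equation}
The sums over $n$ give $\zeta(2+p)$ for the annulus and $-(1-2^{-1-p})\zeta(2+p)$ for the M\"obius strip. The Mellin transform of these terms is therefore
\begin{equation}
\frac{4\chi}{\pi^2}\,\frac{\zeta(2+p)}{p\,\pi^p}\Big[1+4^p\big(1-2^{-1-p}\big)\Big]+O(p)=\chi\Big[\frac1p+\log\frac2\pi+\frac{\zeta'(2)}{\zeta(2)}\Big]+O(p).
\end{equation}
The subtraction in \eqref{eq:Istr} gives $-\chi(1/p+\gamma_E+\log2\pi)+O(p)$. The functional equation of $\zeta$ implies $\zeta'(2)/\zeta(2)=\gamma_E+\log2\pi-1+12\zeta'(-1)$. Adding \eqref{eq:td}, we find
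\begin{equation}\label{eq:Istrfinal}
\cI_{\rm str}=\chi\Big(12\zeta'(-1)-\frac12+\log\frac2\pi\Big)+\frac1{4\pi}\int_\Sigma|k|^2dA .
\end{equation}
The combination $12\zeta'(-1)-\frac12$ is six times $2\zeta'(-1)+\zeta(-1)$, the first coefficient of the $R$-genus of Gillet and Soul\'e \cite{GS}.

\subsection{Moduli integral: massless closed strings}\label{sec:closed}

For $s\gg1$ only the modes with $n=0$ propagate along the cylinder. Their states are differential forms on $X$, on which $\psi$ and $\bar\psi$ act by exterior multiplication. The twist adds $\beta g(\bar\psi\psi-\bar\gamma\gamma)$ to \eqref{eq:L}. These two bilinears are multiples of $J\wedge$ and $\Lambda$, so the Hamiltonian is
\begin{equation}
\mathsf H=\frac{\alpha'}2\Delta-\beta\big(\varkappa\,J\wedge{}+\varkappa^{-1}\Lambda\big),
\end{equation}
where $\Delta$ is the Hodge Laplacian. The product of the two coefficients is fixed by \eqref{eq:S0}: in flat space the form $1$ must evolve into a multiple of $\exp(\varkappa\tanh(\beta s)J)$.

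We normalize forms so that the twisted trace is $\int_\Sigma e^{-s\mathsf H}\mathcal Q$, where $\mathcal Q$ is the Chern-Weil form of the Ramond-Ramond charge at the far end. At $\beta=0$ this is the Witten index. For a single flat D9-brane the open string channel gives $\pm2\pi i\beta A/(8\pi^2\alpha't)$. Comparison with $\varkappa\beta sA$ shows that $\varkappa=\pm i/(4\pi^2\alpha')$.

Both $J\wedge$ and $\Lambda$ commute with $\Delta$. Normalizing by \eqref{eq:flat}, we obtain
\begin{equation}\label{eq:Zcl}
Z^{\rm cl}=-\frac s{16\pi^3\alpha'}\int_\Sigma\big[J\wedge{}-(4\pi^2\alpha')^2\Lambda\big]\,e^{-s\alpha'\Delta/2}\mathcal Q .
\end{equation}
Terms of order $\beta$ in the boundary states lack the factor $s$, and are smaller by $\alpha'/L^2$ in this range.

The D9-branes and the O9-plane carry the charge $\operatorname{ch}(V)\sqrt{\hat A(R)}-32\sqrt{L(R/4)}$, with $L$ here the Hirzebruch polynomial \cite{MSS}. The zero-form cancels. With the D5-branes included, what remains is
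\begin{equation}
\mathcal Q=\Xi:=\operatorname{ch}_2(V)-2\operatorname{ch}_2(TX)-2\delta_C ,
\end{equation}
which is exact by tadpole cancellation. Only the $\Lambda$ term of \eqref{eq:Zcl} contributes, and
\begin{equation}\label{eq:Icl}
\cI_{\rm cl}=\pi\int_\Sigma\Lambda G\,\Xi,\qquad G=\Delta^{-1}.
\end{equation}

At fixed $t$ this contribution is of higher order in $\alpha'$, which is why it is dropped in \cite{Kim26}. After integration up to $s\sim L^2/\alpha'$ it is of order one.

As a check, let a D5-brane pass $\Sigma$ at a small distance $d$. The Green function in the two common transverse directions is $-\frac1{2\pi}\log d$, so $\cI_{\rm cl}\simeq\log d$. This is the simple zero of $K_0$ expected from the D1-D5 fermions.

\section{First order: complete answer}\label{sec:complete}

The sum of \eqref{eq:Ilight}, \eqref{eq:Istrfinal} and \eqref{eq:Icl} is the formula \eqref{eq:main}.

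To compare with \cite{Kim26}, set $k=0$ and add the two diagrams at equal $s=\pi/t$. Write $\tilde H=H_A-H_M$. Expanding \eqref{eq:H} in powers of $e^{-2s}$ gives
\begin{equation}
\tilde H=4s\sum_{j\ {\rm odd}}\log\frac{1+e^{-2js}}{1-e^{-2js}}=2s\log\frac{\vartheta_{00}(2is/\pi)}{\vartheta_{01}(2is/\pi)} .
\end{equation}
Hence $\tilde H-s\p_s\tilde H=s^2\vartheta_{10}^4(2is/\pi)=\frac{\pi^2}4\vartheta_{01}^4(it/2)$, and \eqref{eq:Z1} becomes
\begin{equation}\label{eq:compare}
Z^{(1)}=2\chi\,\vartheta_{01}^4(it/2)+\frac{4\chi}{\pi^2}\,s\p_s\tilde H .
\end{equation}

By Jacobi's identity $\vartheta_{00}''/\vartheta_{00}-\vartheta_{10}''/\vartheta_{10}=\pi^2\vartheta_{01}^4$, the final integrand of \cite{Kim26} is the first term of \eqref{eq:compare} times a phase, which is set to $-1$ there. Its constant term is removed for $t>1$. With that prescription, \eqref{eq:mellin} gives the number of \cite{Kim26} in closed form:
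\begin{equation}
-12\zeta'(-1)-\gamma_E-\tfrac43\log2=0.48364\ldots
\end{equation}

The two calculations thus agree on the modular function, and they differ in two respects. First, the light spectrum \eqref{eq:heat} requires the phase to be $+1$. Second, the total derivative in \eqref{eq:compare} is absent from \cite{Kim26}. It contributes $-\chi/2$, so with the same subtraction we find $-0.98364\,\chi$.

We have not located the origin of this term in the string field theory calculation. It is confirmed independently in \S\ref{sec:het}, where omitting it would give a coefficient $e$ in place of $1$.

\section{The superpotential of a rational curve}\label{sec:rational}

We now take $\Sigma=\mathbb P^1$ with $N=\cO(-1)^{\oplus2}$, and define $r$ by $A=4\pi r^2$. Since $H^1(\cO(3))=0$, the bundle $TX|_\Sigma$ is isomorphic to $\cO(2)\oplus\cO(-1)^{\oplus2}$.

\subsection{Dependence on the metrics}

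Let $E$ be a holomorphic bundle on $\Sigma$ with metric $h$. Let $c_E$ be $i/2\pi$ times its curvature, and write $c_T=c_{T\Sigma}$. Define $\cZ(E)$ as ${\det}'(\alpha'\Box_E)$ divided by the Gram determinants of fixed bases of $H^0(E)$ and $H^0(E^*\otimes K)$. The anomaly formula \cite{BGS} states that
\begin{equation}\label{eq:anomaly}
\delta\log\cZ(E)=-\int_\Sigma\tr\Big[h^{-1}\delta h\,\big(c_E+\tfrac12c_T\big)+\delta\log g\,\big(\tfrac12c_E+\tfrac16c_T\big)\Big].
\end{equation}

We also use Donaldson's functional \cite{Donaldson}. It is defined relative to a reference metric by
\begin{equation}
\delta\cB(E)=\int_\Sigma\tr\big(h^{-1}\delta h\;c_E\big).
\end{equation}
A metric $h_X$ on $TX|_\Sigma$ induces metrics on $T\Sigma$ and $N$. In the orthogonal splitting, the diagonal blocks of its curvature are those of $T\Sigma$ and $N$, shifted by $+k^\dagger k$ and $-kk^\dagger$. The off-diagonal block is the derivative of $k$. An integration by parts gives the standard relation
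\begin{equation}\label{eq:BC}
\delta\cB(TX)=\delta\cB(T\Sigma)+\delta\cB(N)+\frac1{2\pi}\,\delta\!\int_\Sigma|k|^2dA .
\end{equation}

Up to a constant and the Gram determinants, $\cI_{\rm light}+\cI_{\rm str}$ equals
\begin{equation}
\mathcal F=-\log\cZ(\cO)-\tfrac12\log\cZ(N)+\tfrac14\log\cZ(V\otimes K^{1/2})+\frac1{4\pi}\int_\Sigma|k|^2dA .
\end{equation}
The Gram determinant of $H^0(\cO)$ is $A$, so it is $AK_0$ that is proportional to $e^{\mathcal F}$.

Vary $h_X$ and the metric on $V$, keeping the norm of the holomorphic three-form $\Omega_3$ constant along $\Sigma$. Then $\tr c_N=-c_T$, and $\delta\log\det h_X$ is a constant. With $Y=\delta\cB(T\Sigma)$, \eqref{eq:anomaly} gives
\begin{align}
\delta\log\cZ(\cO)&=-\tfrac16Y,\nonumber\\
\delta\log\cZ(N)&=-\delta\cB(N)+\tfrac23Y-\delta\log\det h_X,\\
\delta\log\cZ(V\otimes K^{1/2})&=-\delta\cB(V)+\tfrac83Y.\nonumber
\end{align}
Using \eqref{eq:BC}, we find
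\begin{equation}\label{eq:dF}
\delta\mathcal F=\tfrac12\delta\cB(TX)-\tfrac14\delta\cB(V)+\tfrac12\delta\log\det h_X .
\end{equation}
The terms combine into $\cB(TX)$ only because the coefficient of $\int|k|^2$ in \eqref{eq:Istrfinal} is $1/4\pi$.

\subsection{The normalized superpotential}

As the reference on $TX|_\Sigma$ we take the $SU(2)$-invariant direct sum metric with area $A$ and with the same determinant as the physical metric. It has $k=0$. It is a device for evaluating determinants and need not extend to $X$.

A superpotential for the moduli requires $V|_\Sigma$ to be holomorphically trivial \cite{Witten}. We take a flat reference metric on it. For the reference metrics $\zeta_{\rm light}=2\zeta_{\cO}-14\zeta_{\cO(-1)}$, and appendix \ref{app:sphere} gives
\begin{equation}
\cI_{\rm light}=-24\zeta'(-1)-\frac12+\log\frac r{\sqrt{\alpha'}},\qquad\cI_{\rm str}=24\zeta'(-1)-1+\log\frac4{\pi^2}.
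\end{equation}
The massive strings cancel the $\zeta'(-1)$ of the light modes. We integrate \eqref{eq:dF} from the reference metrics to the physical ones and insert the result in \eqref{eq:AFKSS}:
\begin{equation}\label{eq:W}
\boxed{\;e^{\mathcal K/2}|W|=\frac{\kappa_4^3\,T_{D1}\,r^3}{\pi^3\alpha'^2}\,\exp\Big[-\cT-\frac32+\frac12\cB(TX)-\frac14\cB(V)+\pi\int_\Sigma\Lambda G\,\Xi\Big].\;}
\end{equation}
This formula contains no functional determinants. The setting of \cite{Kim26} is the case $\cB(V)=0$ and $\Xi=-2\operatorname{ch}_2(TX)-2\delta_C$.

\subsection{K\"ahler moduli}

Vary the K\"ahler class at fixed holomorphic data. Ricci-flatness implies $\delta\log\det h_X=\delta\log\mathcal V$. Define
\begin{equation}
\eta=\tr\big(h_V^{-1}\delta h_V\,c_V\big)-2\tr\big(h_X^{-1}\delta h_X\,c_{TX}\big),\qquad\rho=\pi\,\delta(\Lambda G\,\Xi)-\tfrac14\eta .
\end{equation}
By \eqref{eq:dF} and \eqref{eq:Icl},
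\begin{equation}\label{eq:Kahler}
\delta\log(AK_0)=\tfrac12\delta\log\mathcal V+\int_\Sigma\rho .
\end{equation}

The variation of the Chern-Weil form gives $i\p\bar\p\eta=-2\pi\,\delta\Xi$. The K\"ahler identities give $i\p\bar\p\,\Lambda G\,\Xi=-\frac12\Xi$. Hence $\p\bar\p\rho=0$. On a compact K\"ahler manifold, $\rho$ is then a harmonic form plus $\p$-exact and $\bar\p$-exact terms. So $\int_\Sigma\rho$ depends only on the homology class of $\Sigma$, and linearly.

This term is absorbed by the one-loop shift of the K\"ahler moduli,
\begin{equation}
\delta\operatorname{Re}T_\Sigma=\delta\cT-\int_\Sigma\rho .
\end{equation}
Since $\kappa_4^2\propto g_s^2/\mathcal V$ and $T_{D1}\propto1/g_s$, what remains is $e^{\mathcal K/2}|W|\propto g_s^2\,\mathcal V^{-1}|e^{-T_\Sigma}|$. The tree-level K\"ahler potential has $e^{\mathcal K/2}\propto g_s^2/\mathcal V$, so $W\propto e^{-T_\Sigma}$, as holomorphy requires. This tests the coefficients of the last two terms in \eqref{eq:main}.

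\subsection{Comparison with the heterotic string}\label{sec:het}

It remains to test the coefficient of $\chi$. Take the standard embedding $V=TX\oplus T^*X\oplus\cO^{\oplus26}$. Then $\Xi=0$ and $\cB(V)=2\cB(TX)$. By \eqref{eq:dF}, $\mathcal F$ is independent of $h_X$ at fixed determinant.

Two harmonic $(1,1)$-forms $b$ and $b'$ define matter fields in the $\mathbf{26}$ and the singlet of $SO(26)$. In the dual heterotic theory \cite{PW}, their cubic coupling is proportional to \cite{DSWW,AM}
\begin{equation}\label{eq:het}
\int_Xb\wedge b\wedge b'+\sum_\Sigma\Big(\int_\Sigma b\Big)^2\Big(\int_\Sigma b'\Big)\,e^{-T_\Sigma}+\dots
\end{equation}
We shall compute both terms in type I theory, without using the duality.

\paragraph{Tree level} Let $e_j$ be a unitary frame of $TX$ with $\Omega_3(e_1,e_2,e_3)=1$. Let $\bar e_j$ be the dual frame, and $e_0$ a real unit vector in $\cO^{\oplus26}$. Normalize components so that $J_{j\bar\imath}=\delta_{ji}$. The gauge field fluctuation is
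\begin{equation}
a_{\bar\imath}\,e_j=b_{j\bar\imath}\,e_0,\qquad a_{\bar\imath}\,e_0=-b_{j\bar\imath}\,\bar e_j,\qquad a_{\bar\imath}\,\bar e_k=b'_{l\bar\imath}\,\epsilon_{ljk}\,e_j .
\end{equation}
It obeys $\Tr a_{\bar1}[a_{\bar2},a_{\bar3}]=\epsilon_{pqr}\epsilon_{ljk}\,b'_{l\bar p}b_{j\bar q}b_{k\bar r}$. With the conventions of appendix \ref{app:norm},
\begin{equation}\label{eq:tree}
w_{\rm tree}=\frac{\sqrt2}{g_{YM}^2}\,\Big|\int_Xb\wedge b\wedge b'\Big|,\qquad\frac1{g_{YM}^2}=\frac{T_{D1}}{(2\pi)^6\alpha'^2}.
\end{equation}

\paragraph{Zero modes} The D1-D9 fermions have four zero modes. Two of them, $\lambda_{1,2}$, span $H^0(T\Sigma\otimes K^{1/2})=H^0(\cO(1))$. The other two, $\mu_{1,2}$, span $H^0(N^*\otimes K^{1/2})=H^0(\cO^{\oplus2})$.

In the background $a$ the fermion kinetic operator is $\sqrt2(\nabla_{\bar1}+a_{\bar1})$, where $e_1$ is tangent to $\Sigma$. This lifts the zero modes by an antisymmetric matrix $M$. Each of the four modes now contributes $L_0^{1/4}$. So \eqref{eq:AFKSS} is multiplied by $\alpha'|\Pf M|$, with $M$ taken in an orthonormal basis.

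At order $b^2b'$, conservation of the unbroken $U(1)$ charge leaves $\Pf M=M_{\lambda_1\lambda_2}M_{\mu_1\mu_2}$. The entry $M_{\mu_1\mu_2}$ is the integral of $b'$ times the holomorphic function $\Omega_3^{-1}(\mu_1,\mu_2)$, which is constant. The entry $M_{\lambda_1\lambda_2}$ comes from exchanging the fermion along $e_0$. In the holomorphic basis $\lambda_1=1$, $\lambda_2=z$,
\begin{equation}
M_{\lambda_1\lambda_2}\propto\int_\Sigma\!\int_\Sigma b(z)\,b(z')\,\frac{\lambda_1(z)\lambda_2(z')-\lambda_2(z)\lambda_1(z')}{z-z'}=-\Big(\int_\Sigma b\Big)^2 .
\end{equation}
A second-order correction to $a$ valued in $\Lambda^2T^*X$ cannot contribute, because both $\lambda$'s are tangent to $\Sigma$.

In fixed holomorphic bases, $\Pf M$ is therefore $(\int b)^2\int b'$ times a constant that does not depend on the metric. The Gram determinant that converts to an orthonormal basis is the one that we divided out of $\cZ(V\otimes K^{1/2})$. Thus $AK_0|\Pf M|$ is independent of $h_X$. We may evaluate it with the reference metric, taking $b|_\Sigma$ and $b'|_\Sigma$ proportional to the area form.

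\paragraph{Evaluation} The normalized modes $\mu$ have constant modulus, so
\begin{equation}
|M_{\mu_1\mu_2}|=\frac{\sqrt2}A\Big|\int_\Sigma b'\Big| .
\end{equation}
The modes $\lambda$ form an $SU(2)$ doublet. They couple only to the lowest doublet of the fermion along $e_0$, whose Dirac eigenvalue is $1/r$. The coupling is $\sqrt2\int b/A$ times a unitary matrix. Hence
\begin{equation}
|M_{\lambda_1\lambda_2}|=\frac{2r}{A^2}\Big|\int_\Sigma b\Big|^2 .
\end{equation}

Next, $\cO(m)$ and $\cO(-2-m)$ have the same non-zero spectrum. So \eqref{eq:zeta} reduces to $\zeta_{\rm light}=-11\zeta_{\cO(-1)}-\zeta_{\cO(1)}$. Appendix \ref{app:sphere} and \eqref{eq:Istrfinal} give
\begin{equation}
\log K_0=\Big(-24\zeta'(-1)+1-\log2+3\log\frac r{\sqrt{\alpha'}}\Big)+\Big(24\zeta'(-1)-1+\log\frac4{\pi^2}\Big),
\end{equation}
that is, $K_0=2r^3/\pi^2\alpha'^{3/2}$. Collecting the factors,
\begin{equation}
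\begin{split}
w_\Sigma&=\frac{4\pi r^2\,T_{D1}}{16\pi^2\alpha'^{3/2}}\cdot\frac{2r^3}{\pi^2\alpha'^{3/2}}\cdot\frac{2\sqrt2\,\alpha'r}{(4\pi r^2)^3}\,\Big|\int_\Sigma b\Big|^2\Big|\int_\Sigma b'\Big|\,e^{-\cT}\\
&=\frac{\sqrt2}{g_{YM}^2}\,\Big|\int_\Sigma b\Big|^2\Big|\int_\Sigma b'\Big|\,e^{-\cT}.
\end{split}
\end{equation}
The prefactor is the same as in \eqref{eq:tree}. The D1-instanton therefore reproduces \eqref{eq:het} with a coefficient of modulus one, for any Calabi-Yau metric and any such curve. No parameter was adjusted.

\section{Conclusions}\label{sec:conclusions}

We obtained the large volume limit of the one-loop prefactor of a D1-instanton, \eqref{eq:main}, and from it the normalized superpotential \eqref{eq:W}. The massive strings contribute a multiple of the Euler characteristic and a term quadratic in the extrinsic curvature. The second is needed for holomorphy, and the first for agreement with the heterotic string. That agreement also tests the general formula of \cite{AFKSS}.

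Two problems remain open. One is to recover the total derivative in \eqref{eq:compare} within patch-by-patch string field theory, which matters for backgrounds with Ramond-Ramond flux, where our method does not apply. The other is the Euclidean D3-brane. Its string-scale contribution is of second order in the curvature, so the boundary path integral of \S\ref{sec:zeroth} would have to be carried one order further.

\appendix

\section{Normalization conventions}\label{app:norm}

Our $w$ is the modulus of the coefficient of $\int d^4x\,d^2\theta$, with $\int d^2\theta\,\theta\theta=1$. The following count confirms that \eqref{eq:AFKSS} holds in this convention.

The translation modes, normalized to have action $\frac12L_0\xi^2$, are $\xi=\sqrt{\cT/\alpha'}\,x$. Their measure is $\cT^2d^4x/4\pi^2\alpha'^2$. The supercharges broken by a BPS object of energy $E$ obey $\{Q,\bar Q\}=4E$, so the Goldstino kinetic term has coefficient $4T_{D1}$. The normalized Goldstinos are $(4\cT/\sqrt{\alpha'})^{1/2}\theta^\alpha$, with measure $(\sqrt{\alpha'}/2\cT)\,d^2\theta$. Dividing by the order of $O(1)$ gives $\cT/16\pi^2\alpha'^{3/2}$.

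The D9-brane action is $\frac1{4g_{YM}^2}\int\Tr F_{MN}F^{MN}$, with the trace in the vector representation. The Born-Infeld action gives \cite{Polchinski}
\begin{equation}
\frac1{g_{YM}^2}=(2\pi\alpha')^2\,\frac{T_{D1}}{(4\pi^2\alpha')^4}.
\end{equation}
In unitary components, the kinetic term of $a$ is $g_{YM}^{-2}\sum_i\Tr|\p_\mu a_{\bar\imath}|^2$. The F-term potential is $2g_{YM}^{-2}\sum_{i<j}\Tr|[a_{\bar\imath},a_{\bar\jmath}]|^2$. The cubic superpotential is therefore
\begin{equation}
\frac{\sqrt2}{g_{YM}^2}\int_X\Tr a_{\bar1}[a_{\bar2},a_{\bar3}]\;d\mathcal V ,
\end{equation}
which gives \eqref{eq:tree}.

\section{Determinants on the sphere}\label{app:sphere}

Let $m\ge-1$ and $d=m+1$. On the round sphere, the non-zero eigenvalues of $\Box_{\cO(m)}$ are $j(j+d)/r^2$, with multiplicity $2j+d$, for $j\ge1$. Set $r^2=\alpha'$ and $x=j+d/2$. Then
\begin{equation}
[j(j+d)]^{-p}-\tfrac12j^{-2p}-\tfrac12(j+d)^{-2p}=-\tfrac12p^2d^2\,x^{-2p-2}+O\big(p^2x^{-2p-4}\big).
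\end{equation}
Summed with weight $2x$, the right side gives $-pd^2/2+O(p^2)$. Hence
\begin{equation}
\zeta_{\cO(m)}(p)=2\zeta(2p-1)-\frac12\sum_{j=1}^d(2j-d)\,j^{-2p}-\frac{pd^2}2+O(p^2).
\end{equation}
The values that we need are
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|ccc}
$E$&$\cO(-1)$&$\cO$&$\cO(1)$\\\hline
$\zeta_E(0)$&$-\frac16$&$-\frac23$&$-\frac76$\\
$\zeta_E'(0)$&$4\zeta'(-1)$&$4\zeta'(-1)-\frac12$&$4\zeta'(-1)-2+2\log2$
\end{tabular}
\end{center}
For general $r$, add $\zeta_E(0)\log(r^2/\alpha')$ to $\zeta_E'(0)$.

\end{document}
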